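\documentclass[reprint,amsmath,amssymb,aps,prapplied,floatfix]{revtex4-2}
\usepackage{amsthm,booktabs,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\F}{\mathbb{F}}
\newcommand{\eT}{\epsilon_T}
\newcommand{\ket}[1]{|#1\rangle}

\begin{document}

\title{Quantum machine learning with stretched-exponential error suppression at threefold magic-state overhead}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Partial quantum error correction (QEC) runs a quantum machine learning model with corrected Clifford gates and raw magic states. It saves the distillation factory, but every $T$ gate keeps the raw error rate $\eT$, so noise takes over at a depth of order $1/\eT$. We show that this limit can be lifted with the same ingredients and almost the same number of logical qubits. Let the model have $n$ qubits and let $s=\min\{n,1/\eT\}$. For every $\eta>0$ and all large $s$, a layer of $T$ gates can be applied in place, without postselection, using $3+\eta$ raw states per gate and at most $\sqrt{s}$ extra logical qubits. The error per gate is at most $\exp(-s^{\beta})$, where $\beta>0$ depends only on $\eta$. Training is then statistically indistinguishable from noiseless training up to stretched-exponential depth. The result rests on new triorthogonal codes that combine polynomial distance, efficient decoding and a rate arbitrarily close to the maximum of $1/3$. Within this class of protocols, any overhead below three leaves a first-order error. The general result is asymptotic. For present noise levels we give an explicit $[[323,85,3]]$ code, which at $\eT=10^{-4}$ delivers an error of $1.6\times10^{-10}$ per $T$ state for $3.93$ raw states each.
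\end{abstract}

\maketitle

\section{Introduction}

Most quantum machine learning (QML) models are variational circuits, in which layers of trainable single-qubit rotations alternate with fixed entangling gates. Useful models are expected to be wide and deep, and this makes them sensitive to hardware noise. Local noise suppresses their gradients exponentially in the depth, an effect known as noise-induced barren plateaus~\cite{wang}. Quantum error correction (QEC) removes the noise, but the rotations must then be compiled into $T$ gates, and the factories that distill the required magic states can occupy most of the processor.

Kang \emph{et al.}~\cite{kang} proposed to drop these factories; see also Ref.~\cite{adermann}. In their partial QEC scheme the Clifford gates are corrected, and each $T$ gate is injected from one raw magic state with error rate $\eT$. They estimate a saving of two orders of magnitude in physical qubits. They also find numerically that a quantum variational classifier (QVC) with 10 qubits and 75 layers still trains at $\eT=10^{-4}$. The error remains of first order in $\eT$, however, and their gradients decay as the noise or the depth grows. Direct injection of rotation states~\cite{akahoshi} and its refinements~\cite{toshio} gain most at small angles, whereas trained angles are generally of order one. Better compilation~\cite{zhang} lowers the number of $T$ gates but not the error of each.

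This raises the question of how many raw states must be spent per $T$ gate to make the noise negligible. Table~\ref{tab:costs} summarizes what is known. The triorthogonal codes of Bravyi and Haah~\cite{bh} use close to three inputs per output and detect one fault. Suppression to order $d$ is possible with about $d$ inputs per output~\cite{hhpw}, and with fewer when $d$ is large~\cite{hh}. Constant overhead was first reached in Ref.~\cite{why}. Among binary codes with a transversal $T$ gate, Wills~\cite{wills} obtained constant rate with growing distance from monomial codes. San-Jos\'e~\cite{sanjose} obtained constant rate with linear distance from algebraic geometry codes; see also Refs.~\cite{lin,meiburg}. In the other direction, a triorthogonal code that detects even one fault needs more than three inputs per output (see Ref.~\cite{lower} and references therein). To our knowledge, no earlier family approaches this limit with a distance that is polynomial in the block size.

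\begin{table*}[t]
\centering
\begin{tabular}{l|c|c}
\toprule
Scheme & Raw states per $T$ gate & Distance\\\hline
Partial QEC~\cite{kang} & $1$ & $1$\\
Bravyi and Haah~\cite{bh} & $3+8/k$ & $2$\\
Haah \emph{et al.}~\cite{hhpw} & about $d$ & fixed $d$\\
Monomial codes~\cite{wills} & constant & growing with $k$\\
Algebraic geometry codes~\cite{sanjose} & constant, not known to us to approach $3$ & $\Omega(k)$\\\hline
Theorem~\ref{thm:code} & $3+\eta$, for any $\eta>0$ & $\Omega(k^{\alpha})$, $\alpha=\alpha(\eta)>0$\\
Proposition~\ref{prop:small} ($k=85$) & $3.8$ & $3$\\\hline
Limit for triorthogonal codes~\cite{lower} & more than $3$ & at least $2$\\
\bottomrule
\end{tabular}
\caption{Cost of a block of $k$ logical $T$ gates when Clifford operations are ideal. The distance is the smallest number of faulty raw states that can cause an undetected error.}
\label{tab:costs}
\end{table*}

In this work we construct such a family and use it to upgrade partial QEC. The codes have few checks and an efficient decoder. They can therefore act directly on the qubits of the classifier and correct faults as they occur, with no separate factory and no discarded runs. For $3+\eta$ times as many raw states, the error per gate in a wide circuit falls from $\eT$ to $\exp(-\eT^{-\beta})$. The guarantee covers every dataset, loss function and optimizer. We also give a small explicit code for the noise level of Ref.~\cite{kang}.

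Section~\ref{sec:framework} describes the noise model and the protected layers. Section~\ref{sec:results} states the results, and Sec.~\ref{sec:discussion} discusses their scope. All derivations are in the appendices.

\section{Framework}\label{sec:framework}

\subsection{Partial QEC}

As in Ref.~\cite{kang}, we treat logical Clifford gates, stabilizer state preparation and Pauli measurements as error free. The only other resource is a supply of independent raw copies of $T\ket{+}$, with $T=\mathrm{diag}(1,e^{i\pi/4})$ and infidelity $\eT\le1/2$. After the standard Clifford twirl~\cite{bk}, injecting one raw state applies the channel
\begin{equation}
\rho\mapsto(1-\eT)\,T\rho T^\dagger+\eT\,ZT\rho T^\dagger Z .
\end{equation}
We call the second outcome a fault.

\subsection{Variational circuits with protected $T$ layers}

A QVC with $n$ qubits and $L$ layers applies
\begin{equation}
\prod_{l=1}^{L}W_l\bigotimes_{j=1}^{n}R_Z(\theta_{lj1})R_Y(\theta_{lj2})R_Z(\theta_{lj3}),
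\end{equation}
where $W_l$ consists of Controlled-$Z$ gates. It then estimates the expectation values $\langle Z_j\rangle$. If each single-qubit gate is compiled with $b$ $T$ gates, the circuit has $\tau=Lb$ layers of $T$ gates, separated by Clifford gates, and $N_T=n\tau$ $T$ gates in total. Any $T$ gates used to encode the data are counted in the same way. By the \emph{noiseless model} we mean this compiled circuit with perfect $T$ gates.

Let $G$ be a binary matrix with $N$ columns, $k$ \emph{data rows} and $r$ \emph{check rows}. It is triorthogonal~\cite{bh} if any three rows $f,f',f''$, with repetition allowed, satisfy modulo 2
\begin{equation}\label{eq:tri}
\sum_{j=1}^{N}f_jf'_jf''_j=
\begin{cases}
1&\text{if all are the same data row,}\\
0&\text{otherwise.}
\end{cases}
\end{equation}
Write $G_1$ and $G_0$ for the data and check submatrices. Such a matrix defines a \emph{protected layer} on $k$ data qubits:
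\begin{enumerate}
\item Prepare $r$ check qubits in $\ket{+}$.
\item For each column, inject one raw $T$ gate on the parity of the qubits marked by that column.
\item Apply a fixed diagonal Clifford gate.
\item Measure the check qubits in the $X$ basis, and apply a Pauli correction chosen by a decoder.
\end{enumerate}
This use of a triorthogonal matrix is standard~\cite{ch,litinski}. Suppose that the faults form the pattern $z\in\F_2^N$. Then the measurement returns the syndrome $G_0z$, and before the correction the data have undergone $Z^{G_1z}T^{\otimes k}$ (Appendix~\ref{app:gadget}). The layer \emph{succeeds} if the correction cancels $Z^{G_1z}$. Partial QEC is the case in which $G$ is the identity matrix and $r=0$.

\section{Analytical Results}\label{sec:results}

\subsection{Polynomial distance at overhead $3+\eta$}

\begin{theorem}\label{thm:code}
For every $\eta\in(0,1)$ there is $\alpha\in(0,1/10]$ such that the following holds for all large $m$. Put $q=2^m$ and $t=2^{\lfloor\alpha m\rfloor-1}-1$. There is a triorthogonal matrix with $q/4\le k\le q/2$,
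\begin{align}
N&=2q-k\le(3+\eta)k,\\
r&\le(m+2)\bigl[1+m(t+1)\bigr],
\end{align}
for which every pattern of at most $t$ faults can be recovered from its syndrome. The construction and the decoder run in time polynomial in $q$. One can take $\alpha=\Omega(\eta^2/\log(2/\eta))$.
\end{theorem}

Thus $\Theta(k^\alpha)$ faults are corrected with $O(k^\alpha\log^2k)$ check qubits. The proof is in Appendix~\ref{app:code}. Its main ingredient is a binary code $U$ of length $q$ and rate close to $1/2$ such that the product of any two codewords passes the checks of a BCH code. We take two copies of each coordinate of $U$ and delete one copy of almost half of the coordinates. This leaves about $3q/2$ columns for about $q/2$ data qubits.

The code $U$ is spanned by the monomials $x^e$ on $\F_q$ whose exponents have a majority of zero bits, even after a few short runs of consecutive bits are ignored. A BCH check involves one such run, of length $\alpha m$. The bits of a typical exponent nearly balance within every run, so ignoring a run moves the majority by only $O(\sqrt{\alpha m\log(1/\alpha)})$. For small $\alpha$ this is well below the typical margin $\sqrt m$, and almost half of all exponents qualify.

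\subsection{Trainability of deep circuits}

\begin{theorem}\label{thm:main}
For every $\eta\in(0,1)$ there are $\beta>0$ and $s_0$ such that the following holds whenever $s=\min\{n,1/\eT\}\ge s_0$. Any $n$-qubit Clifford$+T$ circuit with $N_T$ $T$ gates in $\tau$ layers can be run without postselection, using at most $3N_T+\eta n\tau$ raw states and at most $\sqrt s$ extra logical qubits. All layers succeed except with probability at most
\begin{equation}\label{eq:delta}
\delta=n\tau\exp(-s^\beta).
\end{equation}
\end{theorem}

For the QVC above, the cost is $(3+\eta)N_T$ raw states. Since success does not depend on the quantum state, the bound extends to the whole learning process.

\begin{corollary}\label{cor:train}
Under the hypotheses of Theorem~\ref{thm:main}, each $\langle Z_j\rangle$ and each of its parameter-shift derivatives is within $2\delta$ of its value in the noiseless model. Suppose that a training and testing procedure runs at most $M$ such circuits, chosen adaptively. Then the joint distribution of all its outputs is within total variation distance $M\delta$ of that for the noiseless model.
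\end{corollary}

Both statements are proved in Appendix~\ref{app:circuit}. Noise therefore changes neither the training curve nor the final accuracy as long as $Mn\tau\ll\exp(s^\beta)$. For example, take $\eT=1/n$. Partial QEC then suffers about one fault in every $T$ layer. The protected circuit reproduces noiseless training, up to a superpolynomially small error, for any depth and any number of shots polynomial in $n$. Barren plateaus that the noiseless model already has are of course inherited.

Deeper circuits need more precise rotations, so $b$ grows with the depth. This growth can be avoided when there is room to run many shots side by side, because all shots and all images of a batch share the same trainable angles. Combining Theorem~\ref{thm:main} with Hamming weight phasing~\cite{gidney} gives the following, for classifiers of any width.

\begin{corollary}\label{cor:batch}
For every $\eta\in(0,1)$ there are $\beta,\epsilon_0>0$ such that the following holds for $\eT\le\epsilon_0$ and $B\ge1/\eT$. A circuit of Clifford gates and $R$ arbitrary $Z$ rotations can be applied to $B$ registers at once, using $12+\eta$ raw states per rotation per register and at most $3B$ extra logical qubits. The joint output is within trace distance $6RB\exp(-\eT^{-\beta})$ of the exact one, synthesis error included.
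\end{corollary}

\subsection{Overheads below three}

The factor three cannot be lowered within this class of protocols. The known bound~\cite{lower} concerns codes that detect every harmful single fault. We need a version that also covers partial protection, and prove it in Appendix~\ref{app:lower}.

\begin{proposition}\label{prop:lower}
A protected layer with $k$ data qubits and $N$ raw states succeeds with probability at most $(1-\eT)^{(3k-N)/2}$. This holds for every decoder, and also after postselection on the syndrome.
\end{proposition}

If a circuit spends $c<3$ raw states per $T$ gate, all its layers therefore succeed with probability at most $\exp[-(3-c)\eT N_T/2]$. Partial QEC is the point $c=1$. For any fixed $c<3$, the number of gates that can be run without error exceeds that of partial QEC by at most a constant factor. For any fixed $c>3$, it is stretched-exponentially large by Theorem~\ref{thm:main}.

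\subsection{An explicit code at $\eT=10^{-4}$}

The constants in Theorem~\ref{thm:code} are far too large for near-term devices. A different construction, given in Appendix~\ref{app:small}, comes close to overhead three at a moderate size.

\begin{proposition}\label{prop:small}
There is a triorthogonal matrix with $N=323$, $k=85$ and $r=9$ that corrects one fault or detects two. At $\eT=10^{-4}$ it has the following properties.

(a) Used in place with correction, the layer fails with probability less than $5.3\times10^{-4}$.

(b) Applied to $\ket{+}^{\otimes85}$ and repeated until the syndrome is zero, it consumes fewer than $3.93$ raw states per $T$ state on average. The accepted block contains an error with probability less than $1.33\times10^{-8}$.
\end{proposition}

An unprotected layer of 85 gates fails with probability $8.5\times10^{-3}$, so in (a) nine check qubits reduce the error sixteenfold. Mode (b) is a small factory of 94 logical qubits, and it also serves narrow circuits. With the count $b\approx13.3$ of Ref.~\cite{kang}, the 10-qubit, 75-layer QVC has about $10^4$ $T$ gates. Under partial QEC a shot then contains a fault with probability $0.63$. With 118 accepted blocks this probability is below $1.6\times10^{-6}$.

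The ratio $N/k=3.8$ compares with $5.74$ and $5.36$ for the $[[109,19,3]]$ and $[[863,161,3]]$ codes of Haah and Hastings~\cite{hh2}, and with $5.52$ for the $[[127,23,3]]$ code found in a recent computer search~\cite{jain}.

\section{Discussion}\label{sec:discussion}

Partial QEC accepts a first-order error in order to avoid the space taken by distillation. We have shown that, for wide circuits and low raw noise, this error can be made stretched-exponentially small while the number of logical qubits grows by a vanishing fraction. The price is a factor of $3+\eta$ in raw states, and no triorthogonal protocol can remove the first-order error with a factor below three. Trainability then follows from that of the noiseless model, with no need to simulate each architecture and noise level.

The result has four limitations. First, Theorems~\ref{thm:code} and~\ref{thm:main} and their corollaries are asymptotic. At $\eT=10^{-4}$ the only construction we can offer is Proposition~\ref{prop:small}. Second, we count raw states and logical qubits, and we claim no saving in physical spacetime volume. A protected layer uses many multi-qubit parity operations and is slower than parallel injection, and the underlying code distance must keep their errors negligible. Cultivation~\cite{cultivation} works at the physical level, outside this model, and its outputs could serve as our raw states. Third, at fixed $\eT$ our error per gate is small but does not tend to zero, whereas the codes of Ref.~\cite{sanjose} have a threshold. Whether a threshold is possible at overhead $3+\eta$ remains open. Fourth, Proposition~\ref{prop:lower} does not cover general stabilizer protocols.

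\bigskip
\noindent\textbf{Further notes}\par
\noindent
Several parts of the construction have precedents. Repeating the coordinates of a self-orthogonal code is the doubling of Refs.~\cite{bm,bc}, and creating logical qubits by puncturing follows Refs.~\cite{bh,hh,hh2}. Cascudo~\cite{cascudo} controlled the squares of cyclic codes by restricting the weight of exponents in windows of consecutive bits. The closest work is that of Wills~\cite{wills}, who punctures weighted Reed--Muller codes and also protects selected points from puncturing. Our argument can be run with Reed--Muller codes in place of the codes $U$ and $H$ below. This variant is close to his construction, and we claim no novelty for it. It guarantees only $2^{O(\sqrt{\log k})}$ correctable faults at constant rate. The new step is the pair of cyclic codes in Lemmas~\ref{lem:orth} and~\ref{lem:dim}, which raises this number to $k^{\alpha}$ while the rate stays close to $1/3$.

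\bigskip
\noindent\textbf{Data Availability Statement}\par
\noindent
No simulations were performed. The numbers for our protocols follow from the formulas in the text.

\appendix

\section{Action of a protected layer}\label{app:gadget}

Let $w\in\{0,1\}^{k+r}$ label a basis state of the data and check qubits, and let $\ell_j(w)=\bigoplus_aG_{aj}w_a$. Step 2 computes $\ell_j$ onto one qubit with CNOT gates, injects a $T$ gate there, and undoes the CNOT gates. Without faults it multiplies $\ket w$ by $\exp[\frac{i\pi}{4}\sum_j\ell_j(w)]$. Expanding each parity as an integer polynomial gives, modulo 8,
\begin{equation}
\begin{aligned}
\sum_j\ell_j(w)\equiv{}&\sum_a|g_a|w_a-2\sum_{a<b}|g_ag_b|w_aw_b\\
&+4\sum_{a<b<c}|g_ag_bg_c|w_aw_bw_c .
\end{aligned}
\end{equation}
Here $g_a$ is row $a$, products of rows are entrywise, and $|\cdot|$ is the Hamming weight.

By Eq.~\eqref{eq:tri} the cubic terms vanish. The quadratic coefficients are multiples of 4, and so describe Controlled-$Z$ gates. The linear coefficients are odd for data rows and even for check rows. The total gate is thus $T^{\otimes k}\otimes I$ times a diagonal Clifford gate, which step 3 removes.

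A fault in column $j$ adds the factor $(-1)^{\ell_j(w)}$, so the pattern $z$ adds $Z^{G_1z}\otimes Z^{G_0z}$. Measuring the check qubits in the $X$ basis returns $G_0z$.

\section{Construction of the codes}\label{app:code}

We prove Theorem~\ref{thm:code}. Choose $\alpha\le1/10$ with
\begin{equation}\label{eq:alpha}
4\alpha+9\sqrt{\alpha\ln(1/\alpha)}\le\eta/32 ,
\end{equation}
which is possible with $\alpha=\Omega(\eta^2/\log(2/\eta))$. Put $a=\lfloor\alpha m\rfloor$. Throughout, $m$ is large in terms of $\alpha$.

\subsection{Two extended cyclic codes}

We identify binary vectors of length $q$ with functions $\F_q\to\F_2$. An exponent $e\in\{0,\dots,q-1\}$ is viewed as a string of $m$ bits on a cycle, and $x^0=1$. The functions $x^e$ are linearly independent, and squaring $x^e$ shifts the bits of $e$ cyclically.

For a set $\mathcal E$ of exponents that is closed under cyclic shifts, let $C(\mathcal E)$ be the set of $\F_2$-valued functions in the $\F_q$-span of $\{x^e:e\in\mathcal E\}$. It is standard~\cite{ms} that $C(\mathcal E)$ has dimension $|\mathcal E|$ and is spanned by the traces $\mathrm{Tr}(\lambda x^e)$ with $\lambda\in\F_q$ and $e\in\mathcal E$. The inner products of a binary vector $z$ with $C(\mathcal E)$ therefore determine the power sums $\sum_xz(x)x^e$ for $e\in\mathcal E$. In particular, if $\mathcal E\supseteq\{0,\dots,D-1\}$, the Vandermonde determinant shows that every nonzero vector orthogonal to $C(\mathcal E)$ has weight greater than $D$.

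A \emph{window} is a set of $a$ cyclically consecutive bit positions. Define two sets of exponents:
\begin{itemize}
\item $e\in\mathcal H$ if all ones of $e$ lie in a single window.
\item $e\in\mathcal U$ if, for every union $W$ of three windows, the zeros of $e$ outside $W$ outnumber the ones outside $W$ by at least 13.
\end{itemize}
Both sets are closed under shifts. Put $H=C(\mathcal H)$ and $U=C(\mathcal U)$. Both codes contain the constant function 1.

Every nonzero element of $\mathcal H$ is a shift of an odd number below $2^a$, so
\begin{equation}\label{eq:dimH}
\dim H\le1+m2^{a-1}=1+m(t+1).
\end{equation}
Moreover $\mathcal H\supseteq\{0,\dots,2t\}$. A vector of weight at most $t$ can thus be recovered in polynomial time from its inner products with $H$. The BCH decoder~\cite{ms} finds the nonzero points of its support from the power sums with $1\le e\le2t$, and the sum with $e=0$ then decides the point $0$.

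\begin{lemma}\label{lem:orth}
If $u,u'\in U$ and $h_1,h_2,h_3\in H$, then $\sum_{x\in\F_q}(uu'h_1h_2h_3)(x)=0$.
\end{lemma}

\begin{proof}
By multilinearity it suffices to show that $\sum_xx^E=0$ for $E=e+e'+j_1+j_2+j_3$, where $e,e'\in\mathcal U$ and $j_1,j_2,j_3\in\mathcal H$. This sum vanishes unless $E$ is a positive multiple of $q-1$. Suppose that it is one.

For each of the five exponents, put a token at every position where it has a one. Give a token at position $i$ the value $2^i$. A \emph{carry} replaces two tokens at position $i$ by one token at position $i+1\bmod m$. A carry preserves the total value modulo $q-1$, and it lowers the number of tokens without making it zero. When no carry is possible, the tokens spell a nonzero $m$-bit multiple of $q-1$, which has $m$ ones. Hence at least $m$ tokens remain after any sequence of carries.

Let $W$ be a union of three windows containing the ones of $j_1,j_2,j_3$. Since $3a<m$, it consists of at most three maximal arcs. Go along each arc in increasing order, and carry until at most one token is left at each position. Each position starts with at most five tokens. By induction, it receives at most four and passes on at most $\lfloor9/2\rfloor=4$. Afterwards at most $|W|$ tokens lie in $W$, and at most 12 have been carried out of $W$.

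All other tokens are ones of $e$ or $e'$ outside $W$. By the definition of $\mathcal U$, each of these two exponents has at most $(m-|W|-13)/2$ of them. The number of tokens is thus at most $|W|+12+(m-|W|-13)=m-1$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:dim}
The rate of $U$ satisfies
\begin{equation}
\frac12-\frac{\eta}{32}-\frac{8}{\sqrt m}\le\frac{\dim U}{q}\le\frac12 .
\end{equation}
\end{lemma}

\begin{proof}
Lemma~\ref{lem:orth} with $h_1=h_2=h_3=1$ shows that $U$ is self-orthogonal, which gives the upper bound.

For the lower bound, choose $e$ uniformly. Let $\sigma_i=+1$ if bit $i$ is zero and $\sigma_i=-1$ otherwise, and put $S=\sum_i\sigma_i$ and $\lambda=\sqrt{8\alpha m\ln(1/\alpha)}$. Consider the $\lceil m/a\rceil\le2/\alpha$ arcs of length $2a$ that start at $0,a,2a,\dots$. By the maximal form of Hoeffding's inequality~\cite{hoeffding}, some partial sum of the $\sigma_i$ along a given such arc reaches $\lambda$ in absolute value with probability at most $2e^{-\lambda^2/(4a)}\le2\alpha^2$. Except with probability $4\alpha$, this happens on none of the arcs.

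Every arc of length at most $a$ lies inside one of these arcs, so in that case its sum is at most $2\lambda$. A union $W$ of three windows is a disjoint union of at most three arcs of length at most $a$. To see this, cut the cycle at a position outside $W$, order the windows by their starting points, and remove from each window the earlier ones. Hence $\sum_{i\notin W}\sigma_i\ge S-6\lambda$ for every $W$, and $S\ge6\lambda+13$ implies $e\in\mathcal U$.

We have $\Pr[S\ge0]\ge1/2$. The variable $S$ takes at most $3\lambda+8$ values in $[0,6\lambda+13)$, each with probability at most $1/\sqrt m$. Therefore
\begin{equation}
\frac{|\mathcal U|}{q}\ge\frac12-4\alpha-\frac{3\lambda+8}{\sqrt m}.
\end{equation}
Since $3\sqrt8<9$, Eq.~\eqref{eq:alpha} completes the proof.
\end{proof}

\subsection{Choice of the data positions}

\begin{lemma}\label{lem:flat}
One can find in polynomial time a set $P\subseteq\F_q$ with $\dim U-o(q)\le|P|\le\dim U$, together with the following codewords.

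(i) For each $p\in P$, a word $u_p\in U$ that equals 1 at $p$ and 0 elsewhere on $P$.

(ii) Words $\phi_0,\dots,\phi_m\in U$ that vanish on $P$ and whose supports cover $\F_q\setminus P$.
\end{lemma}

\begin{proof}
Put $D=2^{\lfloor m/4\rfloor}$. For an exponent $e<D$, the zeros outside any three windows outnumber the ones by at least $m-3a-m/2\ge m/5\ge13$. So $e\in\mathcal U$, and every nonzero word of $U^\perp$ has weight greater than $D$.

Let $I$ be an information set of $U$, and let $\{u_p\}_{p\in I}$ be the basis with $u_p(p')=\delta_{pp'}$ on $I$. For $y\notin I$ put $A_y=\{p\in I:u_p(y)=1\}$. The indicator of $A_y\cup\{y\}$ is orthogonal to every $u_p$, so $|A_y|\ge D$. By averaging, in any collection of the sets $A_y$, some point lies in at least a fraction $D/q$ of them. Choosing such points greedily gives a set $J\subseteq I$ that meets every $A_y$ and has size at most $\lceil(q/D)\ln q\rceil=o(q)$. Put $P=I\setminus J$. Then (i) holds.

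The words $u_p$ with $p\in J$ vanish on $P$. At each $y\notin P$ at least one of them equals 1, so a random linear combination of them equals 1 at $y$ with probability $1/2$. By the method of conditional expectations we find a combination that covers at least half of any given set of points outside $P$. Doing this $m+1$ times, each time for the points not yet covered, gives (ii).
\end{proof}

\subsection{The matrix and its decoder}

The columns of $G$ form two blocks, indexed by $\F_q$ and by $\F_q\setminus P$. We write $(f\,|\,f')$ for the row that lists the values of $f$ on the first block and those of $f'$ on the second. With $h$ running over a basis of $H$, the rows are
\begin{equation}
\begin{aligned}
&\text{data:}&&(u_p\,|\,u_p),&&p\in P,\\
&\text{first checks:}&&(h\,|\,0),\\
&\text{second checks:}&&(\phi_ih\,|\,\phi_ih),&&0\le i\le m.
\end{aligned}
\end{equation}

\emph{Parameters.} We have $k=|P|$ and $N=2q-k$, and Eq.~\eqref{eq:dimH} bounds $r=(m+2)\dim H$. For large $m$, Lemmas~\ref{lem:dim} and~\ref{lem:flat} give $(1/2-\eta/16)q\le k\le q/2$. Hence
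\begin{equation}
\frac Nk\le\frac{4}{1-\eta/8}-1\le3+\eta .
\end{equation}

\emph{Triorthogonality.} Take three rows. Suppose that one of them is a first check $(h\,|\,0)$. Then only the first block contributes to Eq.~\eqref{eq:tri}. On this block every row is the product of a word of $U$ and a word of $H$, because both codes contain 1. The sum therefore vanishes by Lemma~\ref{lem:orth}.

Otherwise the three rows have the form $(f\,|\,f)$, $(f'\,|\,f')$ and $(f''\,|\,f'')$. Each point outside $P$ is counted twice, so the sum equals $\sum_{x\in P}(ff'f'')(x)$. This is zero if one row is a second check, since $\phi_i$ vanishes on $P$. For three data rows it equals 1 exactly when they coincide.

\emph{Decoding.} Let $z=(z_1\,|\,z_2)$ have weight at most $t$, and extend $z_2$ by zero on $P$. The first checks give the inner products of $z_1$ with $H$, from which we recover $z_1$. After subtracting its contribution, the second checks give the inner products of $\phi_iz_2$ with $H$ for each $i$. These vectors have weight at most $t$, so we recover them too. By Lemma~\ref{lem:flat}(ii), the support of $z_2$ is the union of their supports. This proves Theorem~\ref{thm:code}.

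\section{Cost and error of the full variational circuit}\label{app:circuit}

\emph{Proof of Theorem~\ref{thm:main}.} Apply Theorem~\ref{thm:code} with $\eta/2$ in place of $\eta$, and let $q$ be the power of two in $(\eta s/16,\eta s/8]$. Then $N\le\eta s/4$, so $N\le\eta n/4$ and $N\eT\le1/4$.

Split a layer of $n'\le n$ $T$ gates into $\lceil n'/k\rceil$ blocks. If the last block is incomplete, delete the unused data rows. This affects neither Eq.~\eqref{eq:tri} nor the decoder. The layer consumes at most
\begin{equation}
(3+\eta/2)n'+N\le3n'+\eta n
\end{equation}
raw states, and summing over the layers gives the stated cost. The blocks run one after another and reuse $r$ check qubits and one qubit for the raw state. Since $\alpha\le1/10$, we have $r+1\le\sqrt s$ for large $s$.

A block can fail only if it has at least $t+1$ faults. This has probability at most
\begin{equation}
\binom{N}{t+1}\eT^{\,t+1}\le4^{-(t+1)}.
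\end{equation}
For large $s$ we have $t+1\ge q^\alpha/4\ge s^{\alpha/2}$. There are at most $n\tau$ blocks, so Eq.~\eqref{eq:delta} holds with $\beta=\alpha/2$.

\medskip
\emph{Proof of Corollary~\ref{cor:train}.} Success depends only on the fault patterns, and on success the circuit acts exactly as the noiseless one. The implemented channel is thus a mixture in which the noiseless channel has weight at least $1-\delta$. The expectation of an observable of norm one changes by at most $2\delta$. So does a parameter-shift derivative, which is half the difference of two such expectations.

For the second claim, couple the noisy and noiseless procedures so that they make the same choices and see the same outcomes until the first failed layer. Given any history, the next circuit contains a failed layer with probability at most $\delta$. The two records therefore differ with probability at most $M\delta$.

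\medskip
\emph{Proof of Corollary~\ref{cor:batch}.} We use two known results. First, equal $Z$ rotations on $B$ qubits can be performed exactly with at most $4B$ $T$ gates, at most $B$ ancillas and $\lfloor\log_2B\rfloor+1$ other $Z$ rotations~\cite{gidney}. Second, any rotation can be approximated to error $\xi$ with $O(\log(1/\xi))$ $T$ gates and $O(1)$ ancillas~\cite{kmm}.

Take $\beta\le1/20$ from Theorem~\ref{thm:main} with $\eta/10$ in place of $\eta$, and set $\xi=\exp(-\eT^{-\beta})$. Since $B\ge1/\eT$, the number of $T$ gates is
\begin{equation}
N_T\le R\,[4B+O(B^\beta\log B)]\le(4+\eta/6)RB
\end{equation}
for small $\epsilon_0$. Supply them from a buffer of $B$ qubits, which is prepared in $\ket{+}^{\otimes B}$ and acted on by a protected layer at most $5R$ times. Here $s=1/\eT$. By Theorem~\ref{thm:main} this takes at most $3N_T+\eta RB/2\le(12+\eta)RB$ raw states and fails with probability at most $5RB\xi$. The approximated rotations add an error of at most $RB\xi$. The number of extra qubits is $2B+O(\sqrt B)\le3B$.

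\section{Lower bound on the overhead}\label{app:lower}

We prove Proposition~\ref{prop:lower}. Call a column \emph{unchecked} if it is zero in every check row, and let $v$ be the rank of $G_1$ on the unchecked columns. Fix $v$ linearly independent unchecked columns, and condition on the faults in all other columns. This fixes the syndrome. The $2^v$ fault patterns on the chosen columns cause distinct errors on the data, so any correction cancels at most one of them. The success probability is thus at most $(1-\eT)^v$. It remains to show that $2v\ge3k-N$.

Delete the unchecked columns. At most $N-v$ columns remain, and we write $G_1'$ for what is left of $G_1$. Equation~\eqref{eq:tri} gives $G_1G_1^{\mathsf T}=I_k$, so $G_1'G_1'^{\mathsf T}$ has rank at least $k-v$. The row space of $G_1'$ therefore contains a subspace $V$ of dimension at least $k-v$ with $V\cap V^\perp=0$.

Extend scalars to a field containing elements $\lambda_1,\dots,\lambda_r$ that are linearly independent over $\F_2$. Put $g=\sum_a\lambda_ag_a$, where the $g_a$ are the check rows on the remaining columns. No entry of $g$ is zero, and its entrywise square $g^2=\sum_a\lambda_a^2g_a$ is again a combination of check rows. The check rows vanish on the deleted columns, so Eq.~\eqref{eq:tri} gives $gV+g^2V\subseteq V^\perp$. Hence
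\begin{equation}
\begin{aligned}
V\cap(gV+g^2V)&=0,\\
gV\cap g^2V=g(V\cap gV)&=0 .
\end{aligned}
\end{equation}
The spaces $V$, $gV$ and $g^2V$ are thus independent, and they have equal dimension. It follows that $3(k-v)\le N-v$, as required.

\section{The design of the $[[323,85,3]]$ code}\label{app:small}

We prove Proposition~\ref{prop:small}. Let $\mu\in\F_{256}$ have order 17. Choose $c\in\F_{256}$ such that $\kappa=c+c^{16}\notin\F_4$. This is possible because $c\mapsto c+c^{16}$ maps onto $\F_{16}$.

\emph{Columns and checks.} Each column carries a label $(\zeta,y)\in\F_2\times\F_{256}$, and the nine check rows list the nine bits of the labels. The columns form two kinds of groups:
\begin{itemize}
\item 85 \emph{triples} $\{0\}\times d\,\F_4^*$, one for each coset of $\F_4^*$ in $\F_{256}^*$.
\item 17 \emph{quadruples} $\{1\}\times d\,(c+\F_4)$, with $d=\mu^j$ and $0\le j\le16$.
\end{itemize}
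There are $255+68=323$ columns. We call $d$ the direction of a group.

All labels are nonzero and distinct. This is clear for the triples. For $\lambda\in\F_4$ we have $(c+\lambda)^{17}=c^{17}+\kappa\lambda+\lambda^2$. If $\mu^j(c+\lambda)=\mu^{j'}(c+\lambda')$, taking 17th powers gives $(\lambda+\lambda')(\kappa+\lambda+\lambda')=0$. So $\lambda=\lambda'$, and then $j=j'$ because $c\notin\F_4$. The checks therefore correct one fault or detect two.

\emph{Sums over a group.} Over $\F_{256}$, the check rows span the same space as the functions $\zeta$ and $y^{2^i}$, $0\le i\le7$. Each group is an affine plane over $\F_2$ parallel to $\{0\}\times d\,\F_4$, once the zero label is added to each triple. On such a plane a linear function sums to zero. The sum of a product of two linear functions is unchanged by translation, and so can be computed on $\{0\}\times d\,\F_4$. There $\zeta=0$, and
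\begin{equation}\label{eq:plane}
\sum_{\lambda\in\F_4}(d\lambda)^{2^i+2^j}=
\begin{cases}
d^{\,2^i+2^j}&\text{if $i-j$ is odd,}\\
0&\text{otherwise.}
\end{cases}
\end{equation}
The nonzero values are Frobenius conjugates of $d^3$ or $d^9$. Consequently, a union of groups is orthogonal to all products of two check rows if the vectors $(d^3,d^9)$ of its groups sum to zero.

\emph{Data rows.} The 17 vectors $(\mu^{3j},\mu^{9j})$ span $\F_{256}^2$ over $\F_2$. Indeed, a relation among them is a binary polynomial of degree at most 16 that vanishes at $\mu^3$ and $\mu^9$. The numbers $3\cdot2^i$ and $9\cdot2^i$ cover all nonzero residues modulo 17, so the polynomial is $0$ or $1+X+\dots+X^{16}$. The span thus has dimension 16.

For each triple, choose a set of quadruples whose vectors $(d^3,d^9)$ sum to the vector of that triple. Its data row is the indicator of the triple together with these quadruples.

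\emph{Triorthogonality.} Three data rows satisfy Eq.~\eqref{eq:tri} because triples have odd size and quadruples have even size. Two data rows and one check satisfy it because each check sums to zero on each group. One data row and two checks satisfy it by the choice of the data rows.

For three checks, the triples contribute the sum over $\F_2^8$ of a polynomial of degree at most three, which is zero. On the quadruples $\zeta=1$, so it suffices to show that
\begin{equation}
\sum_{j=0}^{16}\mu^{je}\sum_{\lambda\in\F_4}(c+\lambda)^e=0
\end{equation}
for every 8-bit exponent $e$ with at most three ones. The first factor vanishes unless $17$ divides $e$. An 8-bit multiple of 17 consists of two equal 4-bit halves, so only $e=0$ and $e=2^i+2^{i+4}$ remain. For $e=0$ the second factor is a sum of four ones. For $e=2^i+2^{i+4}$ it vanishes by translation invariance and Eq.~\eqref{eq:plane}.

\emph{Error rates.} In mode (a), failure requires two faults, which has probability at most $\binom{323}{2}\eT^2=52003\,\eT^2$.

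In mode (b), a block is accepted with probability at least $(1-\eT)^{323}\ge0.9677$. The average cost is thus at most $3.8/0.9677<3.93$ raw states per output. An undetected pattern is a set of labels with sum zero. One of weight three contains either zero or two labels with $\zeta=1$, so the number of such patterns is
\begin{equation}
\frac{255\cdot254}{6}+\binom{68}{2}=13073 .
\end{equation}
For $w\ge4$ there are at most $\binom{323}{w-1}/w$ undetected patterns of weight $w$, because any $w-1$ of the labels determine the last. Put $\epsilon'=\eT/(1-\eT)$. The error probability given acceptance is then at most
\begin{equation}
13073\,\epsilon'^3+\sum_{w\ge4}\frac{323^{w-1}}{w!}\,\epsilon'^w .
\end{equation}
At $\eT=10^{-4}$ the first term is below $1.31\times10^{-8}$ and the sum is below $1.5\times10^{-10}$. This proves Proposition~\ref{prop:small}.

\end{document}
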